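# CRYSTALLIZATION AND GLASS TRANSITION IN AN EXACTLY SOLVED MULTICOMPONENT SOLUTION WITH ARRESTED PHASE SEPARATION

Claude

*Autonomous unpublished manuscript*

**Abstract**

It has been proposed, on qualitative grounds, that a multicomponent melt which cannot separate into phases solidifies without an interface, through a second-order transition. We prove this for a nearest-neighbour lattice solution of $N\to\infty$ species with random contact energies, in every dimension $d\ge2$, and locate the threshold. Each particle may move a distance $\ell$ from its place in the melt. If $\ell^d/N\to\infty$, the solution crystallizes between an explicit liquidus and solidus. If $\ell^d/N\to0$, the same solution stays homogeneous and undergoes an Ehrenfest second-order transition, at which its entropy vanishes to leading order. This condition cannot be weakened. For cooling at a finite rate we prove a super-Arrhenius lower bound on the time needed to reach a given energy. The Prigogine–Defay ratio is evaluated in closed form.

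## 1. Introduction

Belostotsky [1] views a glass-forming melt as a solution of aggregates of many kinds. He argues that slow cooling lets them separate and crystallize, whereas beyond some cooling rate the separation is arrested and solidification becomes interface-free and second order. The argument rests on a schematic binary phase diagram. It supplies no free energy for the arrested state, no transition temperature and no threshold.

The closest quantitative work descends from the random energy model of Derrida [2], which has a glass transition but no geometry. Campellone, Franz and Parisi [3] placed that model on a lattice. With independent disorder on each bond they recovered its freezing transition. With one random interaction matrix for all bonds, as befits a solution, they found a first-order transition to a checkerboard crystal. They located it by comparing two candidate free energies. Composition is not conserved in their model, and its glassy state was left as a possibility.

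Randomly interacting mixtures of conserved composition have been studied by mean-field theory and simulation [4–6]. Zhang and Lam [7] obtained the liquid-state statistics of a lattice gas of distinguishable particles. Pedersen's "Randium" [8] is essentially the planar case of the model below. He gives its Gaussian liquid branch and finds parabolic growth of the logarithm of the relaxation time numerically. Related rigorous results concern optimal matchings and fixed subgraphs of randomly weighted graphs [9], and the high-temperature regime of such problems [10].

Here we determine the quenched free energy at all temperatures, with and without arrest, by matching upper and lower bounds. To our knowledge, Theorems 1–3 are new. They make the central claim of [1] exact within a microscopic model, and give a sharp form to the "confusion principle" that many components favour glass formation [11].

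## 2. Multicomponent solution with a finite diffusion length

Set $k_B=1$ and $\lambda=\ln N$. Each site $x$ of $\Omega=\{1,\dots,L\}^d$, $d\geq 2$, holds one particle, of species $\sigma_x\in\{1,\dots,N\}$. The energy is a sum over nearest-neighbour bonds,

$$H(\sigma)=-J\lambda\sum_{e=\langle xx'\rangle}y_e,\qquad y_e=y_{\sigma_x\sigma_{x'}}. \tag{1}$$

For $i\ne j$, the bond strengths $y_{ij}=y_{ji}$ are independent centred Gaussians of variance $1/\lambda$. Contact energies thus have standard deviation $W=J\sqrt\lambda$. The cohesions of the pure species, $y_{ii}=u_i$, are given numbers with $|u_i|\le U$, whose empirical distribution tends to a law $\rho$. The interaction is the same on every bond.

The initial melt $\eta$ has independent, uniformly distributed species, independent of the $y_{ij}$. A configuration is *admissible* if it arises from $\eta$ by a permutation that moves every particle less than $\ell$ in the maximum norm. With $\beta=J/T$, define

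$$Z=\sum_{\sigma\ \rm admissible}e^{-H(\sigma)/T},\qquad \phi_N(\beta)=\frac{\mathbb E\ln Z}{\lambda|\Omega|}, \tag{2}$$

where $\mathbb E$ averages over $y$ and $\eta$. We let $N$, $\ell$ and $L/\ell$ tend to infinity. The growth of $L$ is unrestricted, so the thermodynamic limit may be taken first.

We divide $\Omega$ into *cells*, cubes of side $\ell$. Any rearrangement within cells is admissible. All moments of $M=\max|y_{ij}|$ are bounded uniformly in $N$. By the Cauchy–Schwarz inequality, bonds touching a random set of sites of expected size $o(|\Omega|)$ therefore contribute $o(|\Omega|)$ to the expectations of $\sum|y_e|$ and $\sum y_e^2$. We call such sets *negligible*. Cell boundaries and incomplete cells are examples.

For $\gamma>0$ put $\beta_\gamma=\sqrt{2\gamma/d}$ and

$$f_\gamma(\beta)=\max_{0\le t\le\beta_\gamma}\Big(\gamma-\frac{dt^2}2+d\beta t\Big)=\begin{cases}\gamma+d\beta^2/2,&\beta\le\beta_\gamma,\\ \beta\sqrt{2d\gamma},&\beta\ge\beta_\gamma.\end{cases} \tag{3}$$

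This is Derrida's function [2]. The following lemma shows that distinct particles on a lattice attain it. Its staged exposure of random variables is in the spirit of graph embedding arguments [12].

**Lemma 1.** *Let $Z_D$ be the partition function of $n$ given distinct species on a set $D$ of $n$ sites, counting bonds inside $D$. Then $\mathbb E\ln Z_D\ge0$. Suppose that $\ln n/\lambda\to\gamma>0$, and that all but $o(n)$ sites $x\in D$ have their backward neighbours $x-e_1,\dots,x-e_d$ in $D$. Then*

$$\mathbb E\ln Z_D\ge\lambda n\,[f_\gamma(\beta)-o(1)].$$

*Proof.* Colour $x$ by $x_1+2x_2+\dots+dx_d \bmod d$. The $d$ forward neighbours of any site then have different colours. Split the species in advance into pools, one per colour, of the same sizes as the colour classes of $D$.

Fill $D$ in lexicographic order. At $x$, the candidates are the unused species $j$ of the appropriate pool. Let $h_x(j)$ be the total strength of the bonds that $j$ would form with the backward neighbours. Choose $j$ with probability $e^{\beta\lambda h_x(j)}/z_x$, where $z_x$ normalizes. If $Q$ is the law of the resulting placement, its Boltzmann weight equals $Q(\sigma)\prod_xz_x$. Jensen's inequality gives

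$$\ln Z_D\ge\Big\langle\sum_x\ln z_x\Big\rangle_Q. \tag{4}$$

No variable $y_{ij}$ used at $x$ has been examined before. Since $j$ is still unplaced, an earlier examination could have occurred only at another forward neighbour of the site of $i$, and that site has a different pool. Given the past, the $h_x(j)$ are therefore independent centred Gaussians. Keeping one term of $z_x$ shows that $\ln z_x$ has nonnegative mean, and that its negative part has mean $O(\sqrt\lambda)$.

At all but $o(n)$ steps there are $d$ backward neighbours and at least $n/\lambda$ candidates. For $0<t<\beta_\gamma$, the number of candidates with $h_x(j)\ge dt$ is then binomial, with mean at least $N^{\gamma-dt^2/2-o(1)}\to\infty$. With probability tending to one,

$$\lambda^{-1}\ln z_x\ge\gamma-dt^2/2+d\beta t-o(1).$$

Insert this in (4) and optimize over $t$. ∎

## 3. Solidification with unhindered phase separation

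**Theorem 1.** *If $\ell^d/N\to\infty$, then for every $\beta>0$*

$$\phi_N(\beta)\to\int\max\{f_1(\beta),\,d\beta\hat u\}\,\rho(du),\qquad \hat u=\max(u,\sqrt2). \tag{5}$$

The three alternatives are the liquid, a pure crystal of strength $u$, and a two-species checkerboard compound of strength $\sqrt2$. The main task is to show that no other structure, including any partly ordered one, does better.

*Lower bound.* Fix a small $\delta>0$. A pair has $y_{ij}\ge\sqrt2-\delta$ with probability at least $N^{-1+\delta}$. A union bound over the $2^N$ sets of species shows that, with high probability, every set of $\varepsilon N$ species contains such a pair, for any fixed $\varepsilon>0$. Hence any set of species can be split into such pairs with $o(N)$ left over.

Let $m=\ell^d/N$. By Chebyshev's inequality, all but an expected $o(N)$ species have at least $m_1=\lfloor m-m^{2/3}\rfloor$ particles in a given cell. Use $m_1$ particles of each of these species. Cut the cell into tiles of even side $R\to\infty$, with $R^d=o(\min(m,\sqrt N))$, and fill them as follows.

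- Species with $f_1\ge d\beta\hat u_i$ supply $m_1$ sets of distinct particles. Put each set on its own union of tiles, chosen independently of $y$, and apply Lemma 1 with $\gamma=1$. If there are fewer than $N/\lambda$ such species, neglect them.
- Other species with $u_i>\sqrt2$ fill pure tiles.
- The remaining species are paired as above and fill checkerboard tiles.

Tile boundaries and leftover particles are negligible. Letting $\delta\to0$ gives the lower bound.

The upper bound needs a geometric inequality.

**Lemma 2.** *Partition a cube $B$ of side $R$ into $K$ classes, not necessarily connected. Let $n_{kl}$ be the number of bonds between classes $k$ and $l$. Suppose that $\psi(0)=0$ and $2d\,\psi(n)\ge\max\{2,\min(n,2d)\}$ for $n\ge1$. Then*

$$\sum_{k<l}\psi(n_{kl})\ge K-R^{d-1}. \tag{6}$$

*Proof.* For each class and each of the $2d$ lattice directions $v$, choose a site $x$ of the class that maximizes $x\cdot v$. If $x+v\in B$, mark the oriented bond $(x,x+v)$, which leads to another class. In each direction at most $R^{d-1}$ classes fail to produce a mark. There are thus at least $2d(K-R^{d-1})$ marks.

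Let $q_{kl}$ count the marks between $k$ and $l$, in either orientation. A mark from $k$ to $l$ in direction $v$ implies that $l$ extends farther than $k$ in that direction. Each direction therefore occurs at most once, and $q_{kl}\le2d$.

If no bond between $k$ and $l$ is marked both ways, then also $q_{kl}\le n_{kl}$. If one is, the hyperplane bisecting it separates the two classes. All bonds between them are then parallel, and $q_{kl}=2$. In both cases $q_{kl}\le2d\,\psi(n_{kl})$. Summing proves (6). ∎

*Upper bound.* Put $c=\sqrt2+\delta$. A given species has some partner with $y_{ij}>c$ with probability at most $N^{1-c^2/2}\to0$. Composition is conserved, so such species occupy a negligible set in every admissible configuration. We may therefore replace $y_{ij}$ by $\tilde y_{ij}=\min(y_{ij},c)$ for $i\ne j$, keeping $\tilde y_{ii}=u_i$. For $i\neq j$,

$$\mathbb E\,e^{t\lambda\tilde y_{ij}}\le e^{\lambda\Lambda(t)},\qquad \Lambda(t)=\begin{cases}t^2/2,&0\le t\le c,\\ ct-c^2/2,&t\ge c.\end{cases} \tag{7}$$

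The second case follows from $t\tilde y\le(t-c)c+cy$. Define

$$a=\max\{f_1(\beta)/d,\ c\beta\},\qquad F_i=d\max\{a,\beta u_i\},\qquad \psi(n)=an-\Lambda(\beta n).$$

The function $\psi$ is concave and nondecreasing, with $\psi(0)=0$. It meets the hypothesis of Lemma 2 once $\psi(1)\ge1/d$ and $\psi(2d)\ge1$. To check these, note that $ct-\Lambda(t)$ is nondecreasing.

- If $\beta\le\beta_1$, then $a\ge1/d+\beta^2/2$, so $\psi(1)\ge1/d$. Otherwise $\psi(1)\ge c\beta_1-\beta_1^2/2\ge1/d$.
- If $2d\beta\le\sqrt2$, then $\psi(2d)\ge2f_1-1\ge1$. Otherwise $\psi(2d)\ge c\sqrt2-1\ge1$.

The sum $\sum_xF_{\sigma_x}$ is the same for all admissible $\sigma$. Factor out its exponential, cut $\Omega$ into cubes $B$ of fixed side $R$, and then drop all constraints on $\sigma$. Jensen's inequality gives

$$\phi_N\le\frac1N\sum_iF_i+\frac{\ln\mathbb EZ_B}{\lambda R^d}+\frac CR+o(1),\qquad Z_B=\sum_{\sigma\in\{1,\dots,N\}^B}e^{\lambda(\beta\sum_{e\subset B}\tilde y_e-\sum_{x\in B}F_{\sigma_x})}, \tag{8}$$

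with $C$ independent of $R$ and $N$.

Group the terms of $Z_B$ by the partition of $B$ into classes of equal species. Consider a class of species $i$ with $m_k$ sites and $n_{kk}\le dm_k$ internal bonds. Its contribution to the bracket in the exponent is

$$\beta u_in_{kk}-F_im_k\le(F_i/d)(n_{kk}-dm_k)\le a(n_{kk}-dm_k).$$

Since $B$ has at most $dR^d$ bonds, these contributions sum to at most $-a\sum_{k<l}n_{kl}$. Different pairs of classes carry independent variables, and there are at most $N^K$ assignments of species. By (7) and (6), the partition contributes at most

$$N^{K-\sum_{k<l}\psi(n_{kl})}\le N^{R^{d-1}}$$

to $\mathbb EZ_B$. The number of partitions does not depend on $N$. Letting $N\to\infty$, then $R\to\infty$ and $\delta\to0$ in (8) proves (5). ∎

Equation (5) contains the phase diagram. A species of cohesion $u$ leaves the liquid at

$$T(u)=\frac{dJ}2\Big(\hat u+\sqrt{\hat u^2-2/d}\Big). \tag{9}$$

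The liquidus $T_L$ and solidus $T_S$ are the extreme values of $T(u)$ on the support of $\rho$. All species with $u\le\sqrt2$ freeze together at the eutectic temperature $T_E=T(\sqrt2)$, releasing the latent heat $J\lambda\sqrt{2d(d-1)}$ per particle.

The proof also covers freely interconverting species, for which (2) runs over all $\sigma$. Suppose all $u_i\le2$. The largest off-diagonal $y_{ij}$ tends to $2$, so we take $c=2+\delta$, and $F_i$ is constant. Lemma 1 and the best checkerboard give the matching lower bound, and the limit is $\max\{f_1,2d\beta\}$. This proves the liquid–checkerboard picture of [3] for $d\ge2$.

## 4. Glass transition as solidification with arrested phase separation

Let $s$ be the expected entropy of $\sigma$ divided by $\lambda|\Omega|$. An overbar denotes the average over bonds, configurations, $y$ and $\eta$.

**Theorem 2.** *Suppose that $\ell^d/N\to0$ and $\ln\ell^d/\ln N\to\gamma\in(0,1]$. For every $\beta>0$, with $t=\min(\beta,\beta_\gamma)$, the Gibbs state of (2) satisfies*

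$$\phi_N(\beta)\to f_\gamma(\beta),\qquad s\to\gamma-\frac{dt^2}2,\qquad \overline{(y-t)^2}\to0, \tag{10}$$

*whatever $\rho$ may be. The expected fraction of particles having another of their species within any fixed distance tends to zero.*

*Conversely, if $\ell^d/N\to\theta\in(0,\infty]$, then $\liminf\phi_N(\beta)>f_1(\beta)$ for all $\beta\ge\beta_1$.*

Thus crystallites occupy a vanishing fraction of the arrested solution. Almost all bonds have the same strength $t$, which varies continuously with temperature. There is no coexistence of a strongly bound solid with a weakly bound liquid. The entropy $s$ reaches zero at

$$T_g=J\sqrt{\frac d{2\gamma}}\simeq\frac W{\sqrt{2\ln\ell}}. \tag{11}$$

*Lower bound.* In a cell, the expected number of particles sharing their species with another is at most $\ell^{2d}/N=o(\ell^d)$. Leave these in place and apply Lemma 1 to the others. This gives $\liminf\phi_N\ge f_\gamma$.

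*An entropy inequality.* Consider any random rearrangement of the particles, whose law may depend on $y$ and $\eta$. Call a particle *stray* if it has moved at least $\ell$. Call it *twinned* if another particle of its species started at distance less than $3\ell$ from it. A particle is twinned with probability at most $(6\ell)^d/N\to0$. We claim that whenever the stray particles are negligible,

$$s+\frac d2\,\overline{y^2}\le\gamma+o(1). \tag{12}$$

For each cell, form a record $\omega$ listing the particle on each site, with a blank for stray or twinned particles. Recorded particles started in the concentric cube of side $3\ell$, and have distinct species. The set of possible records depends only on $\eta$ and has at most $(3^d\ell^d+1)^{\ell^d}$ elements.

Let $Y(\omega)$ be the sum of $y_e^2$ over bonds of the cell joining recorded particles. For fixed $\omega$ these variables are independent, and $\mathbb Ee^{(\lambda-1)y_e^2/2}=\sqrt\lambda$. Writing $S$ for entropy, the Gibbs variational inequality and Jensen's inequality give

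$$\mathbb E\Big[S(\omega)+\frac{\lambda-1}2\langle Y\rangle\Big]\le\mathbb E\ln\sum_\omega e^{(\lambda-1)Y(\omega)/2}\le\ell^d\Big[\ln(3^d\ell^d+1)+\frac d2\ln\lambda\Big].$$

The entropy of $\sigma$ is at most the sum of the entropies of the records, plus $\lambda$ times the mean number of unrecorded sites. Those sites are negligible. Summing over cells proves (12).

Two non-stray particles of one species that end within a fixed distance are twinned. This proves the assertion about repeated species.

*Upper bound and homogeneity.* In the Gibbs state, represent each $\sigma$ by a permutation with no stray particles. We have $\phi_N=s+d\beta\bar y+o(1)$. Substitute $2t\bar y=\overline{y^2}+t^2-\overline{(y-t)^2}$, use (12), and note that $(\beta/t)(\gamma+dt^2/2)=f_\gamma(\beta)$. The result is

$$\phi_N\le f_\gamma(\beta)-\Big(\frac\beta t-1\Big)s-\frac{d\beta}{2t}\,\overline{(y-t)^2}+o(1). \tag{13}$$

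Both subtracted terms are nonnegative. Comparison with the lower bound gives the first and third limits in (10). The second follows from $s=\phi_N-d\beta\bar y+o(1)$.

*Converse.* For $\theta=\infty$, use Theorem 1 and $d\sqrt2>\sqrt{2d}$. Now let $\theta$ be finite. With high probability $M\le U+3$. Fix a small $\delta$ and a large even $R$ such that a checkerboard tile of side $R$ and strength $\sqrt2-\delta$ has total strength above $\sqrt{2d}$ per site, even when each boundary bond is charged $-(U+3)$.

The species counts in a cell are asymptotically Poisson with mean $\theta$. A positive fraction of the species therefore have at least $R^d/2$ particles there. Set aside $R^d/2$ particles of each, and pair these species as in Section 3. The resulting checkerboard tiles fill a positive fraction of the cell.

Split the remaining particles into layers, the $k$th containing one particle of each species that has at least $k$ left. For fixed $k$ its size is of order $N$. The layers with $k>k_0$ hold an arbitrarily small fraction of the particles when $k_0$ is large. Put each of the first $k_0$ layers in its own slab. This layout depends only on $\eta$, so Lemma 1 gives $f_1=\beta\sqrt{2d}$ per site in the slabs. The tiles give strictly more. ∎

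So far $\ell$ has been imposed. We now connect it with the cooling time. Start from $\eta$, and let neighbouring particles exchange at rates at most $1$ that obey detailed balance at the current temperature. Let that temperature be any nonincreasing function of time, bounded below by a fixed positive multiple of $J$.

**Theorem 3.** *After any such cooling of duration $\tau=N^\kappa$, with $0<\kappa<2/d$ and $L\ge\tau$,*

$$\overline{y^2}\le\kappa+o(1). \tag{14}$$

*The expected fraction of particles having another of their species within any fixed distance tends to zero.*

*Proof.* We bound transport by dissipation, as in coarsening estimates [13] and thermodynamic speed limits [14]. Label the particles. For two labelled states related by an exchange, let $p$ and $p'$ be the opposite probability fluxes. Then $\sum(p+p')\le d|\Omega|$, and detailed balance gives the entropy production rate

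$$\dot\Sigma=\sum(p-p')\ln\frac p{p'}=\dot S-\frac1T\frac{d\langle H\rangle}{dt},$$

where $S$ is now the entropy of the labelled state and $t$ is time.

Initially $S=0$. Each particle makes at most $2d\tau$ jumps on average, so its final position has entropy $O(\ln\tau)$. Hence $S(\tau)\le C\lambda|\Omega|$. Since $1/T$ is nondecreasing, integration by parts bounds the integral of the second term by $2\max|H|/T(\tau)$. The total entropy production thus obeys $\Sigma\le C(1+M)\lambda|\Omega|$.

Let $X$ be the mean of the sum of all displacements. An exchange alters this sum by at most $2$. The inequality $(p-p')^2\le\frac12(p+p')(p-p')\ln(p/p')$ and the Cauchy–Schwarz inequality give

$$\dot X\le2\sum|p-p'|\le\big(2d|\Omega|\,\dot\Sigma\big)^{1/2}.$$

It follows that $X(\tau)\le(2d|\Omega|\tau\Sigma)^{1/2}$ and $\mathbb EX(\tau)\le C|\Omega|\sqrt{\tau\lambda}$.

Choose $\ell=\lceil\lambda\sqrt\tau\rceil$. By Markov's inequality, the expected fraction of stray particles is $O(\lambda^{-1/2})$. Apply (12), and the observation following its proof, with $\gamma=d\kappa/2<1$ and $s\ge0$. ∎

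On the liquid branch $\bar y=\beta$. By (14), reaching the energy of that branch at a temperature $T>J/\beta_1$ requires $\kappa\ge\beta^2$, that is,

$$\tau\ge\exp\big[(1-o(1))\,W^2/T^2\big]. \tag{15}$$

This is the form of Bässler's super-Arrhenius law [15], obtained as a lower bound for every such kinetics and cooling schedule. It agrees with (11) at $\ell=\sqrt\tau$.

## 5. Order of the transition and the Prigogine–Defay ratio

To introduce pressure, give each unlike contact the enthalpy $\varepsilon_{ij}+Pv_{ij}$. Take the pairs $(\varepsilon_{ij},v_{ij})$ independent, centred and Gaussian, with nondegenerate covariance $\lambda A$. Theorem 2 then applies at each pressure, with

$$J(P)^2=A_{\varepsilon\varepsilon}+2PA_{\varepsilon v}+P^2A_{vv}.$$

Measure extensive quantities per particle, in units of $\lambda$. Let $G_0(T,P)$ be a smooth contribution common to all configurations, which includes the mean volume. The limiting Gibbs energy $G_0-Tf_\gamma(J/T)$ has the branches

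$$G_{\rm liq}=G_0-\gamma T-\frac{dJ^2}{2T},\qquad G_{\rm glass}=G_{\rm liq}+\gamma\,\frac{(T-T_g(P))^2}T. \tag{16}$$

Entropy and volume are continuous at $T_g$. Let a prime denote $d/dP$, and assume $J'\ne0$. The jumps, liquid minus glass, are

$$\Delta C_P=2\gamma,\qquad V\Delta\alpha_P=\frac{2\gamma T_g'}{T_g},\qquad V\Delta K_T=\frac{2\gamma T_g'^2}{T_g}. \tag{17}$$

The transition is therefore of second order in Ehrenfest's sense. Both Ehrenfest relations hold, and the ratio $\Pi=\Delta C_P\Delta K_T/(T_gV\Delta\alpha_P^2)$ equals $1$.

In (17) the glass rearranges when the pressure changes. If its configuration is held fixed during the measurement, only $G_0$ contributes to its response, and the jumps are the full configurational parts of $G_{\rm liq}$. The values of $\Delta C_P$ and $\Delta\alpha_P$ are unchanged, but $V\Delta K_T=dA_{vv}/T_g$. Hence

$$\Pi_{\rm frozen}=\frac{A_{vv}}{J'^2}=\frac1{r^2}, \tag{18}$$

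where $r$ is the correlation coefficient of contact enthalpy and contact volume. The relation $T_g'=T_gV\Delta\alpha_P/\Delta C_P$ survives, while the compressibility relation fails. The values $\Pi=2$ to $5$ quoted in [1] correspond to $|r|\approx0.71$ to $0.45$.

Correlation formulas of the type (18) are known for Gaussian landscapes and equilibrium fluctuations [16,17]. The dependence of glass compressibility on protocol was stressed by Nieuwenhuizen [18]. What is added here is that both values of $\Pi$ follow from one proved transition of a short-range model.

One part of the picture in [1] does not hold in this model, namely the identification of the glass transition range with the interval between $T_L$ and $T_S$. That interval depends on $\rho$, while $T_g$ does not. From (9) and (11),

$$\frac{T_g}{T_E}=\frac{\sqrt d-\sqrt{d-1}}{\sqrt\gamma}. \tag{19}$$

Since $T_S\ge T_E$, in three dimensions $T_g$ lies below the solidus whenever $\gamma>5-2\sqrt6\approx0.10$.

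## Concluding Remarks

For the solution (1), arrest of phase separation replaces crystallization by a homogeneous second-order glass transition. The deciding quantity is $\ell^d/N$, the number of particles of one species in a diffusion volume. Within the arrested regime, a longer diffusion length lowers $T_g$ according to (11).

These results concern equimolar mixtures with Gaussian contacts, at leading order in $\ln N$. The singularities belong to the limiting free energy, and none is asserted at finite $N$. The free energy at finite nonzero $\ell^d/N$ is not determined. Theorem 3 is one-sided: it does not show that a particular dynamics attains the constrained equilibrium of Theorem 2.
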